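# Causal quantum double products: all quadratic generators, the spectrum of the Hudson–Pei operator, and a Lévy area formula

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $P,Q$ be the momentum and position Brownian motions, and put $\nu=\lambda+i\mu$. Hudson and Pei [HP] study the causal double product integral

$$E=\prod_{0\le x<y\le1}\Big(1+\tfrac{i\lambda}2(dP_xdQ_y-dQ_xdP_y)+\tfrac{i\mu}2(dP_xdP_y+dQ_xdQ_y)\Big).\tag{1}$$

Other intervals reduce to $[0,1]$ by scaling. They approximate $E$, heuristically, by the second quantisation of an ordered product of plane rotations. Their main theorem says that this product, with each rotation linearised, converges weakly to a unitary $W_\nu$, and gives the kernel of $W_\nu-I$ as a Bessel series.

They do not prove that $\Gamma(W_\nu)$ solves the quantum stochastic differential equation defining $E$. Nor do they obtain the quantum Lévy area formula that motivates their paper.

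To my knowledge, [HP] remains the best result on (1). The easier rectangular products have been constructed, and in some cases shown to satisfy their equations; see [HJ] and [HP, §1]. The idea of realising double products as implementers of Bogoliubov transformations is due to Hudson and Jones; see [J] for a pseudo-rotational generator. Hudson, Schauz and Wu [HSW] computed the finite-temperature moments of the *additive* quantum Lévy area, whose exponential differs from the double product. Kawabi's recent extension of Lévy's formula [K] concerns commuting processes.

This paper proves four things.

1. The discrete products converge in Hilbert–Schmidt norm for every square-integrable matrix kernel. For $W_\nu$, the operator-norm error has exact order $1/N$.
2. For every square-integrable quadratic generator, in any finite number of quantum Brownian motions, the causal double product exists, is unique, and is identified explicitly. In particular, $E=\Gamma(W_\nu)$.
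3. The operator $W_\nu$ is completely diagonalised.
4. There is a Lévy area formula for the double product at every temperature.

Generators containing the conservation process are not treated.

### 1.1 The one-particle limit

Put $h=1/N$ and $I_j=[(j-1)h,jh)$. We call these intervals *cells*. Products $\prod_{j<k}$ are ordered from left to right by increasing $k$, and then by increasing $j$, as in [HP].

Let $A$ be a square-integrable function from $[0,1]^2$ to square matrices of a fixed size. We identify kernels with integral operators. Let $\bar A$ be obtained by averaging $A$ over each $I_j\times I_k$. For $j<k$, let $A_{jk}$ be the restriction of $\bar A$ to $(I_j\times I_k)\cup(I_k\times I_j)$, and set

$$W_N(A)=\prod_{j<k}e^{A_{jk}}.$$

The rotations of [HP] correspond to the scalar kernel $A_\nu(x,y)$, equal to $-\bar\nu$ for $x<y$ and to $\nu$ for $x>y$.

Let $Z_n=\{(x_0,\dots,x_n)\in[0,1]^{n+1}:x_i<x_{i+2}\text{ for }0\le i\le n-2\}$, and define

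$$K_n(x_0,x_n)=\int 1_{Z_n}\,A(x_0,x_1)\cdots A(x_{n-1},x_n)\,dx_1\cdots dx_{n-1},$$

$$W(A)=I+\sum_{n\ge1}K_n,\qquad T(A)=\frac12\iint A(x,z)A(z,x)\,dx\,dz+\sum_{n\ge3}\int K_n(x,x)\,dx.\tag{2}$$

**Theorem 1.** Both series converge absolutely, the first in the Hilbert–Schmidt norm $\|\cdot\|_2$. Let $A_N\to A$ in $L^2$.

**(a)** We have $\|W_N(A_N)-W(A)\|_2\to0$. The same holds with $I+A_{jk}$ in place of $e^{A_{jk}}$. Hence $W(A_\nu)=W_\nu$, and $W(A)$ is unitary whenever $A^*=-A$.

**(b)** The integral over the diagonal of the step kernel $W_N(A_N)-I$ tends to the matrix $T(A)$. The limits in (a) and (b) are uniform in $s\in[0,1]$ when $A_N,A$ are replaced by $sA_N,sA$.

**(c)** For $\nu\ne0$ there are constants $c_\nu,C_\nu>0$ such that $c_\nu/N\le\|W_N(A_\nu)-W_\nu\|\le C_\nu/N$ for large $N$.

### 1.2 The double product

Inner products are linear in the second argument. In the Fock space over $L^2([0,1];\mathbb C^d)$, let $\Omega$ be the vacuum, $e(f)$ the exponential vectors, and $\Phi(f)=a(f)+a^\dagger(f)$. Fix any finite family of vectors $u_a\in\mathbb C^d$. The processes $X^a_t=\Phi(u_a1_{[0,t]})$ have the Itô table

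$$dX^adX^b=G_{ab}\,dt,\qquad G_{ab}=\langle u_a,u_b\rangle.$$

Every positive semidefinite matrix $G$ arises in this way. Given real square-integrable functions $c_{ab}$ on $\{x<y\}$, consider the generator

$$dr=i\sum_{a,b}c_{ab}(x,y)\,dX^a_xdX^b_y-\tfrac12\gamma(x,y)\,dx\,dy,\qquad \gamma=\Big\|\sum_{a,b}c_{ab}\,u_a\otimes u_b\Big\|^2.$$

The last term ensures Hudson's unitarity condition $dr+dr^\dagger+dr\,dr^\dagger=0$. Omitting it only multiplies the double product by the scalar $\exp(\frac12\iint_{x<y}\gamma)$.

The double product is defined by the forward equation $dU_t=U_t\big(\prod_{x<t}(1+dr(x,t))-1\big)$; see [H] and [HP, §1]. The inner product is a series of iterated integrals in $x$. It stops at the second term, because a product of three differentials at $t$ vanishes. Written out, the equation is

$$dU_t=U_t\Big(i\sum_bY^b_t\,dX^b_t-M_t\,dt\Big),\qquad U_0=I,\tag{3}$$

where $Y^b_t=\sum_a\int_0^tc_{ab}(x,t)\,dX^a_x$ and

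$$M_t=\sum_{a,b,a',b'}G_{bb'}\iint_{x<x'<t}c_{ab}(x,t)c_{a'b'}(x',t)\,dX^a_xdX^{a'}_{x'}+\frac12\int_0^t\gamma(x,t)\,dx.\tag{4}$$

The double integral is the Wick-ordered quadratic operator with the displayed kernel.

A *bounded solution* of (3) is a weakly measurable, uniformly bounded, adapted process such that, for all $f,g,t$,

$$\langle e(f),(U_t-I)e(g)\rangle=\int_0^t\Big\langle e(f),U_s\Big(i\sum_b\beta_b(s)Y_s^b-M_s\Big)e(g)\Big\rangle ds,\tag{5}$$

where $\beta_b(s)=\langle f(s),u_b\rangle+\langle u_b,g(s)\rangle$. This is (3) expressed through the first fundamental formula of quantum stochastic calculus [P].

Let $c^{jk}_{ab}$ be the average of $c_{ab}$ over $I_j\times I_k$, and let $\Delta_j$ denote the increment over $I_j$. Define

$$H_{jk}=\sum_{a,b}c^{jk}_{ab}\,\Delta_jX^a\,\Delta_kX^b,\qquad U_N(c)=\prod_{j<k}e^{iH_{jk}}.$$

Extend $c$ by $c_{ab}(x,y)=c_{ba}(y,x)$, and define a kernel of real-linear maps on $\mathbb C^d=\mathbb R^{2d}$ by

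$$A(x,y)z=-2\sum_{a,b}c_{ab}(x,y)\operatorname{Im}\langle u_b,z\rangle\,u_a.\tag{6}$$

For a real-linear map $S$, let $S_+=\frac12(S-iSi)$ be its complex-linear part.

The product (1) is the case $d=1$, $u_P=i$, $u_Q=1$, with

$$c_{PQ}=-c_{QP}=\lambda/2,\qquad c_{PP}=c_{QQ}=\mu/2\qquad(x<y).\tag{7}$$

Substitution gives $\gamma=0$ and $A=A_\nu$.

**Theorem 2.**

**(a)** $U_N(c)$ converges strongly to a unitary $U=U(c)$, and

$$Ue^{i\Phi(f)}U^*=e^{i\Phi(W(A)f)},\qquad \langle U\Omega,\Omega\rangle^2\,e^{\operatorname{tr}T(A)_+}\,{\det}_2\big(W(A)_+\big)=1.\tag{8}$$

These formulas determine $U$, the sign being fixed by continuity along $sc$, $0\le s\le1$.

**(b)** The process $U_t=U(c1_{\{y<t\}})$ is the unique bounded solution of (3).

**(c)** For the product (1), $E=\Gamma(W_\nu)$. The literal Volterra products also converge: for every $g$,

$$\Big\|\prod_{j<k}(1+iH_{jk})e(g)-\Gamma(W_\nu)e(g)\Big\|=O(1/N).$$

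### 1.3 The spectrum and the Lévy formula

Write $\nu=me^{i\phi}$ with $m$ real and nonzero, and put $\alpha_n=(n+\frac12)\pi-\phi$. For real $\omega$, let $\kappa^2=\omega^2-m^2$. The functions $\cos\kappa x$ and $\kappa^{-1}\sin\kappa x$ are entire in $\kappa^2$.

**Theorem 3.** The real roots $\omega$ of

$$\lambda\cos\kappa+(m^2-\mu\omega)\frac{\sin\kappa}{\kappa}=0\tag{9}$$

form an increasing sequence $(\omega_n)_{n\in\mathbb Z}$, uniquely labelled so that $\theta_n:=\omega_n-\alpha_n\to0$ as $|n|\to\infty$. The functions

$$f_n(x)=e^{-i\omega_nx}\Big(\cos\kappa_nx+(\nu-i\omega_n)\frac{\sin\kappa_nx}{\kappa_n}\Big)$$

form an orthogonal basis of $L^2[0,1]$, and

$$W_\nu f_n=e^{i\theta_n}f_n,\qquad \theta_n=\frac{2\lambda+|\nu|^2}{2\pi n}+O(n^{-2}).$$

In particular, $W_\nu-I$ is trace class if and only if $|\nu+1|=1$.

The Brownian motions $P,Q$ of variance $\sigma^2=1+2\varrho$, $\varrho\ge0$, are obtained by taking $d=2$ and

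$$u_P=i\big(\sqrt{1+\varrho},-\sqrt\varrho\big),\qquad u_Q=\big(\sqrt{1+\varrho},\sqrt\varrho\big),$$

as in [HSW]. Let $U^\sigma_\nu$ be the unitary double product with these vectors and the coefficients (7). Here $\gamma=2\varrho(1+\varrho)|\nu|^2$.

**Theorem 4 (quantum Lévy area formula).** For all $\sigma\ge1$ and $\nu\neq0$,

$$\langle\Omega,U^\sigma_\nu\Omega\rangle=\prod_{n\in\mathbb Z}\frac{e^{-i\varrho\theta_n}}{1+\varrho-\varrho e^{i\theta_n}}.\tag{10}$$

In the Lévy area case $\nu=\lambda>0$, this becomes

$$\langle\Omega,U^\sigma_\lambda\Omega\rangle=\prod_{n\ge0}\left[1+(\sigma^4-1)\sin^2\frac{\sqrt{\kappa_n^2+\lambda^2}-(n+\frac12)\pi}{2}\right]^{-1},\tag{11}$$

where $\kappa_n$ is the root of $\kappa\cot\kappa=-\lambda$ in $((n+\frac12)\pi,(n+1)\pi)$. For $\lambda=t/\sigma^2$ and $\sigma\to\infty$, this tends to Lévy's value $\operatorname{sech}(t/2)$.

### 1.4 Standard facts used

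**(F1) Metaplectic representation** [F, Ch. 4]. A real, Weyl-ordered, homogeneous quadratic $H$ in finitely many fields is essentially self-adjoint. If $i[H,\Phi(f)]=\Phi(Bf)$, then $e^{iH}\Phi(f)e^{-iH}=\Phi(e^Bf)$, and $e^B$ is symplectic. If a finite product $V$ of such exponentials satisfies $V\Phi(f)V^*=\Phi(Sf)$, then $\langle V\Omega,\Omega\rangle^2\det S_+=1$.

**(F2) Number estimates** [RS, §X.7]. Let $\mathsf N$ be the number operator. A Wick monomial $B$ of degree $r$ with $L^2$ kernel $F$ changes particle number by at most $r$, and

$$\|(\mathsf N+1)^pB\psi\|\le C_{p,r}\|F\|_2\,\|(\mathsf N+1)^{p+r/2}\psi\|.$$

**(F3) Regularised determinants** [S, Ch. 9]. The determinant ${\det}_2(I+B)=\prod(1+z_n)e^{-z_n}$, taken over the eigenvalues of $B$, is continuous in $\|B\|_2$. For $B$ of finite rank it equals $e^{-\operatorname{tr}B}\det(I+B)$.

**(F4) Completeness** [BR]. If $(g_n)$ is an orthonormal basis, $(g_n')$ is orthonormal, and $\sum\|g_n-g'_n\|^2<\infty$, then $(g'_n)$ is an orthonormal basis.

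## 2. Proof of Theorem 1

**Expansion.** Given $x_0,\dots,x_n$, let $j_i$ be the index of the cell containing $x_i$, and put $\epsilon_i=\{j_{i-1},j_i\}$. Suppose that each $\epsilon_i$ has two elements and that $\epsilon_1\le\dots\le\epsilon_n$ in the order of the product. Then set $w_N=1/\prod_\epsilon n_\epsilon!$, where $n_\epsilon$ counts the occurrences of $\epsilon$. Otherwise set $w_N=0$.

Expanding the exponentials gives $W_N(A_N)-I=\sum_{n\ge1}K_{n,N}$, where

$$K_{n,N}(x_0,x_n)=\int w_N\,\bar A_N(x_0,x_1)\cdots\bar A_N(x_{n-1},x_n)\,dx_1\cdots dx_{n-1}.$$

The pair $\{l,j\}$ precedes $\{l,j'\}$ exactly when $j<j'$. Therefore

$$w_N=1_{Z_n}\quad\text{whenever }x_0,\dots,x_n\text{ lie in distinct cells.}\tag{12}$$

**Bounds.** Use the Frobenius norm $|\cdot|$ on matrices, and let $n\ge2$ and $0\le w\le1$. Apply Cauchy–Schwarz, separating the odd-numbered factors from the even-numbered ones. Each integration variable occurs once in each group, so

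$$\int w\prod_{i=1}^n|B_i(x_{i-1},x_i)|\,dx_1\cdots dx_{n-1}\le\|B_1(x_0,\cdot)\|_2\,\|B_n(\cdot,x_n)\|_2\prod_{1<i<n}\|B_i\|_2.\tag{13}$$

Put $r=\lfloor(n-1)/2\rfloor$. If all $B_i=B$ and $w$ is $w_N$ or $1_{Z_n}$, the right side can be divided by $\sqrt{r!}$. To see this, put the weight in the even group.

- For $w_N$, bound $w_N^2$ by the weight defined in the same way from the subsequence $\epsilon_2,\epsilon_4,\dots,\epsilon_{2r}$. By the multinomial theorem, the integral of that weight against $\prod_{i\le r}|B(x_{2i-1},x_{2i})|^2$ is at most $\|B\|_2^{2r}/r!$.
- For $1_{Z_n}$, keep only the condition $x_1<x_3<\dots<x_{2r-1}$. Symmetry gives the same bound.

Consequently $\|K_n\|_2$ and $\int|K_n(x,x)|\,dx$ are at most $\|A\|_2^n/\sqrt{r!}$. The same holds for $K_{n,N}$, with $A_N$ in place of $A$. These bounds are summable uniformly in $N$, so it suffices to pass to the limit for each $n$.

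**Parts (a) and (b).** We have $\bar A_N\to A$ in $L^2$, which settles $n=1$ in (a). For $n\ge2$, telescoping and (13) let us replace $\bar A_N$ by $A$, both in $L^2([0,1]^2)$ and in $L^1$ of the diagonal. Then (12), (13) and dominated convergence give $K_{n,N}\to K_n$ in $L^2$.

On the diagonal $x_0=x_n$, the weight $w_N$ is zero for $n=1$. It tends almost everywhere to $\frac12$ for $n=2$, and to $1_{Z_n}$ for $n\ge3$. This proves (b). Uniformity in $s$ follows because the $n$th terms are homogeneous of degree $n$.

For the factors $I+A_{jk}$, replace $w_N$ by zero whenever a pair is repeated. The bounds and (12) still hold, so the limit in (a) is the same. Finally, if $A^*=-A$, then $W(A)$ is a norm limit of unitaries.

**Part (c).** For $A=A_\nu$ we have $|A|=|\nu|$, and $\bar A=A$ outside the squares $I_j\times I_j$.

Suppose $x_0,x_n$ lie in different cells. By (12), the two integrands differ only if some integration variable $x_l$ shares a cell with another variable. There are at most $n^2$ choices of these two variables. Bound each weight as above, omitting the pair $(x_{2i-1},x_{2i})$ containing $x_l$, if there is one. Integrating over $x_l$ first gives

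$$|K_{n,N}-K_n|(x_0,x_n)\le\frac{2n^2|\nu|^nh}{\max(r-1,0)!}.$$

Thus the kernel of $W_N-W_\nu$ is $O(h)$ outside the squares $I_j\times I_j$. It is $O(1)$ inside them, by the factorial form of (13). The Schur test gives the upper bound.

For the lower bound, take $x_n=y\le x=x_0$. Only odd $n=2r+1$ contribute to (2), and $Z_n$ requires

$$x_1<x_3<\dots<x_n=y\le x=x_0<x_2<\dots<x_{n-1}.$$

Hence

$$K_{2r+1}(x,y)=\nu\,\frac{\big(-|\nu|^2y(1-x)\big)^r}{(r!)^2}.\tag{14}$$

It follows that $(W_\nu-I)1_{[0,1/2]}$ is smooth on $[\frac12,1]$, with nonzero derivative at $1$. Its $L^2$ distance from the functions constant on cells is therefore at least a positive multiple of $h$. The range of $W_N-I$ consists of such functions, which gives the lower bound. ∎

## 3. Proof of Theorem 2

### 3.1 Strong convergence

We prove the stronger statement

$$c_N\to c\text{ in }L^2\quad\Longrightarrow\quad U_N(c_N)\to U(c)\text{ strongly}.\tag{15}$$

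The role of Hilbert–Schmidt norms here goes back to Shale [Sh]. Theorem 1(b) supplies the additional control of the phase.

Let $A_N$ correspond to $c_N$ under (6), and abbreviate $U_N=U_N(c_N)$ and $W_N=W_N(A_N)$. Each $H_{jk}$ is a sum of products of two commuting fields, so it is Weyl-ordered. The relation $[\Phi(f),\Phi(g)]=2i\operatorname{Im}\langle f,g\rangle$ gives $i[H_{jk},\Phi(f)]=\Phi((A_N)_{jk}f)$. By (F1),

$$U_Ne^{i\Phi(f)}=e^{i\Phi(W_Nf)}U_N.\tag{16}$$

Since $W_N$ is symplectic, $W_N^{-1}=-iW_N^{\mathsf T}i$, where $\mathsf T$ is the real transpose. Thus $\|W_N^{-1}-I\|_2$ is bounded, and $W(A)$ is invertible.

Put $S=W_N^{-1}W_{N'}$, so that

$$S-I=(W_{N'}-W_N)+(W_N^{-1}-I)(W_{N'}-W_N).$$

Let $N,N'\to\infty$. By Theorem 1, the first term tends to zero in Hilbert–Schmidt norm, and the trace of its complex-linear part tends to zero. The second term tends to zero in trace norm. By (F3), $\det S_+\to1$. Applying (F1) to $U_N^*U_{N'}$ gives

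$$\langle U_{N'}\Omega,U_N\Omega\rangle^2\to1.$$

This holds uniformly when all kernels are multiplied by $s\in[0,1]$. The inner product is continuous in $s$ and equals $1$ at $s=0$. Hence the inner product itself tends to $1$, uniformly in $s$, and $U_N\Omega$ is Cauchy.

By (16), $U_N$ converges on every vector $e^{i\Phi(f)}\Omega$. These vectors are total, so $U_N$ converges strongly to an isometry $U$ with $Ue^{i\Phi(f)}=e^{i\Phi(W(A)f)}U$. Its range is invariant under all Weyl operators, so $U$ is unitary by irreducibility. Interlacing two approximating sequences shows that $U$ depends only on $c$.

The second identity in (8) is the limit of $\langle U_N\Omega,\Omega\rangle^2\det(W_N)_+=1$. By irreducibility, (8) determines $U$ up to sign. The function $s\mapsto\langle U(sc)\Omega,\Omega\rangle$ is continuous, being a uniform limit, and this fixes the sign. Part (a) follows.

### 3.2 The limit solves the equation

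Put $R=N^{1/10}$. Let $c_N$ be the average of $c1_{\{|c|\le R\}}$ on each $I_j\times I_k$ with $j<k$, and zero elsewhere. Then $|c_N|\le R$ and $c_N\to c$ in $L^2$. In this subsection $H_{jk}$ and $c^{jk}$ are formed from $c_N$. Define

$$V_k=e^{iH_{1k}}\cdots e^{iH_{k-1,k}},\qquad U_{N,s}=V_1\cdots V_{\lfloor Ns\rfloor}.$$

By (15), $U_{N,s}\to U_s$ strongly for every $s$. In particular, $U_s$ is measurable and adapted.

Fix $f,g$. The constants below are independent of $N$ and $k$. Put $H(v)=H_{\lceil v\rceil k}$ for $0<v\le k-1$, and

$$\Sigma_r(v)=i^r\int_{v<v_1<\dots<v_r<k-1}H(v_1)\cdots H(v_r)\,dv_1\cdots dv_r.$$

Let $V(v)$ be the piecewise exponential unitary solution of $V'=iVH(v)$, $V(0)=I$. The operators $H(v)$ preserve $\bigcap_p\operatorname{Dom}\mathsf N^p$. On this domain, four iterations of the integral equation give

$$V_k=I+\Sigma_1(0)+\Sigma_2(0)+\Sigma_3(0)+i\int_0^{k-1}V(v)H(v)\Sigma_3(v)\,dv.\tag{17}$$

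Write $\xi^a_j=h^{-1/2}\Delta_jX^a$. Fields in different cells commute. So $\Sigma_3(v)$ is a sum of boundedly many terms

$$h^3\Big(\sum_{j_1,j_2,j_3<k}t_{j_1j_2j_3}\,\xi^{a_1}_{j_1}\xi^{a_2}_{j_2}\xi^{a_3}_{j_3}\Big)\xi_k^{b_1}\xi_k^{b_2}\xi_k^{b_3},\qquad |t_{j_1j_2j_3}|\le R^3.$$

Wick-order the bracket. Its cubic part has at most $N^3$ coefficients of size $O(R^3)$. Its linear part has at most $N$ coefficients of size $O(NR^3)$. Both kernels therefore have norm $O(R^3N^{3/2})$. By (F2),

$$\|(\mathsf N+1)\Sigma_3(v)e(g)\|=O(R^3h^{3/2}),\qquad\|H(v)\psi\|\le CRh\|(\mathsf N+1)\psi\|.$$

Thus (17) gives

$$V_ke(g)=\big(I+\Sigma_1(0)+\Sigma_2(0)\big)e(g)+O(R^4h^{3/2}).\tag{18}$$

Let $Y^b_{N,s}$ be defined like $Y^b_s$, using $c_N$. For $s\in I_k$,

$$\Sigma_1(0)=i\sum_bY^b_{N,s}\Delta_kX^b,\qquad\Sigma_2(0)=-\sum_{b,b'}M_k^{bb'}\Delta_kX^b\Delta_kX^{b'},$$

where

$$M^{bb'}_k=\sum_{a,a'}\sum_{j\le j'<k}\big(1-\tfrac12\delta_{jj'}\big)c^{jk}_{ab}c^{j'k}_{a'b'}\,\Delta_jX^a\Delta_{j'}X^{a'}.$$

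Put $M_{N,s}=\sum G_{bb'}M_k^{bb'}$. Wick ordering shows that $M_{N,s}$ is given by (4) with two changes: $c$ becomes $c_N$, and $1_{x<x'}$ becomes $\frac12$ when $x,x'$ share a cell. By (F2), Cauchy–Schwarz and dominated convergence,

$$\int_0^1\|(Y^b_{N,s}-Y^b_s)e(g)\|^2ds\to0,\qquad\int_0^1\|(M_{N,s}-M_s)e(g)\|\,ds\to0.\tag{19}$$

Also $\|M_k^{bb'}e(g)\|=O(R^2)$.

Apply $V_1\cdots V_{k-1}$ to (18) and pair with $e(f)$. All operators other than the increments $\Delta_kX$ act before $I_k$. Since exponential vectors factorise, we may make the replacements

$$\Delta_kX^b\mapsto\int_{I_k}\beta_b,\qquad\Delta_kX^b\Delta_kX^{b'}\mapsto hG_{bb'}+\int_{I_k}\beta_b\int_{I_k}\beta_{b'}.$$

After summation over $k$, the last products contribute $O(R^2h\|\beta\|_2^2)$, and the errors in (18) contribute $O(R^4h^{1/2})$. Both tend to zero. Hence

$$\langle e(f),(U_{N,t}-I)e(g)\rangle=\int_0^{h\lfloor Nt\rfloor}\Big\langle e(f),U_{N,s}\Big(i\sum_b\beta_bY^b_{N,s}-M_{N,s}\Big)e(g)\Big\rangle ds+o(1).$$

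Now (19) and dominated convergence give (5).

### 3.3 Uniqueness

Let $D_t$ be the difference of two bounded solutions. Fix $f$, and put

$$\eta_t=\mathsf E_tD_t^*e(f),\qquad\mathsf E_t=\Gamma(1_{[0,t]}).$$

For $B\in\{I,Y^b_t,M_t\}$, adaptedness gives

$$\langle\eta_t,Be(g)\rangle=e^{-\int_t^1\langle f(s),g(s)\rangle ds}\langle e(f),D_tBe(g)\rangle.$$

It therefore suffices to show that $\eta=0$. By (5) and the product rule,

$$\langle\eta_t,e(g)\rangle=\int_0^t\Big\langle\eta_s,\Big(L^0_s+\sum_{j=1}^dg_j(s)L^j_s\Big)e(g)\Big\rangle ds,$$

where

$$L^0_s=i\sum_b\langle f(s),u_b\rangle Y^b_s-M_s,\qquad L^j_s=\overline{f_j(s)}+i\sum_b\overline{(u_b)_j}\,Y^b_s.$$

Let $\Pi_p$ project onto particle numbers at most $p$, with $\Pi_{-1}=0$. Replace $g$ by $zg$, and add the Taylor coefficients in $z$ of degree at most $p$. This gives

$$\langle\Pi_p\eta_t,e(g)\rangle=\int_0^t\langle v^0_s,e(g)\rangle ds+\sum_{j=1}^d\int_0^tg_j(s)\langle v^j_s,e(g)\rangle ds,$$

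with $v^0_s=(L^0_s\Pi_p)^*\eta_s$ and $v^j_s=(L^j_s\Pi_{p-1})^*\eta_s$.

We have $\mathsf E_sv^j_s=v^j_s$. Under the Wiener–Itô isomorphism, the $v^j$ are therefore adapted processes, and the last sum is the inner product of their Itô integral with $e(g)$. That integral has squared norm $\sum_j\int_0^t\|v_s^j\|^2ds$.

By (F2), the integrable function $\rho(s)=C\big(|f(s)|^2+\int_0^s|c(x,s)|^2dx\big)$ satisfies, for a suitable constant $C$,

$$\|L^0_s\Pi_p\|\le(p+2)\rho(s),\qquad\sum_j\|L^j_s\Pi_p\|^2\le(p+2)\rho(s).$$

These operators have range in that of $\Pi_{p+2}$. So $y_p(t)=\|\Pi_p\eta_t\|$ satisfies

$$y_p(t)\le(p+2)\int_0^t\rho\,y_{p+2}+\Big((p+2)\int_0^t\rho\,y_{p+2}^2\Big)^{1/2}.\tag{20}$$

Suppose $\eta=0$ on $[0,t_0]$, as is true for $t_0=0$. Put $\ell(t)=\int_{t_0}^t\rho$ and $C_0=\sup_t\|\eta_t\|$. We claim that, as long as $\ell(t)\le1$,

$$y_p(t)\le C_0\frac{(3q\sqrt{\ell(t)})^n}{n!}\qquad\text{whenever }q\ge p+2n.$$

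The case $n=0$ is clear. For the step from $n$ to $n+1$, insert the bound for $y_{p+2}$ into (20). The two terms multiply that bound by at most $2q\sqrt\ell/(n+1)$ and $\sqrt{q\ell/(n+1)}\le q\sqrt\ell/(n+1)$, respectively. This proves the claim.

Take $q=p+2n$ and use $q^n/n!\le e^q$. Then $y_p(t)\le C_0e^p(3e^2\sqrt{\ell(t)})^n$ for every $n$. Hence $\eta_t=0$ whenever $\ell(t)<(3e^2)^{-2}$. Finitely many such steps cover $[0,1]$, which proves (b).

### 3.4 The Hudson–Pei case

Here $A_{jk}$ is complex-linear and skew-adjoint. The quadratic operators $iH_{jk}$ and $d\Gamma(A_{jk})$ have the same commutators with fields, and both have vacuum expectation zero. They are therefore equal. Thus $U_N=\Gamma(W_N)$, and parts (a) and (b) give $E=\Gamma(W_\nu)$.

For the literal product, arrange the factors into fewer than $2N$ layers, by increasing $j+k$. This preserves the order of any two pairs sharing an index, so it does not change the product.

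Pairs within one layer are disjoint. On the $p$-particle space, their operators $H_{jk}$ are simultaneously diagonalisable, with joint eigenvalues $t_{jk}$ satisfying $\sum|t_{jk}|\le\delta:=ph|\nu|$. A layer $\prod(1+iH_{jk})$ thus has norm at most $e^\delta$, and differs from $\prod e^{iH_{jk}}$ by at most $\frac12\delta^2e^\delta$.

Telescoping and Theorem 1(c) give, on the $p$-particle space,

$$\Big\|\prod_{j<k}(1+iH_{jk})-\Gamma(W_\nu)\Big\|\le\frac{p^2|\nu|^2e^{2p|\nu|}+C_\nu p}{N}.$$

The $p$-particle component of $e(g)$ has norm $\|g\|^p/\sqrt{p!}$. Summing over $p$ proves (c). ∎

## 4. Proof of Theorem 3

As in Feynman's checkerboard model, the network of rotations leads to a Dirac equation in light-cone coordinates. We separate variables in that equation and use a Prüfer angle to count the roots.

**The roots.** For real $\omega$, let $p$ solve the real-linear equation

$$p'=i\omega p+\bar\nu\bar p,\qquad p(0)=1.\tag{21}$$

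Then $p''=-\kappa^2p$, so $p(s)=\cos\kappa s+(\bar\nu+i\omega)\kappa^{-1}\sin\kappa s$. Equation (9) says that $\operatorname{Re}(\nu p(1))=0$.

The function $p$ never vanishes. Its continuous argument $\vartheta$ satisfies

$$\vartheta'=\omega-m\sin(2\vartheta+\phi),\qquad\vartheta(0)=0.\tag{22}$$

Differentiating in $\omega$ shows that $\partial_\omega\vartheta(1)>0$. Also $|\vartheta(1)-\omega|\le|m|$. So $\omega\mapsto\vartheta(1)$ is an increasing bijection of $\mathbb R$. The roots of (9) are exactly the numbers $\omega_n$ defined by $\vartheta(1)=\alpha_n$. They depend continuously on $m$, and

$$\theta_n=m\int_0^1\sin(2\vartheta(s)+\phi)\,ds,\qquad|\theta_n|\le|m|.\tag{23}$$

For large $|n|$, use $\vartheta$ as the integration variable and expand the denominator:

$$\theta_n=\int_0^{\alpha_n}\frac{m\sin(2\vartheta+\phi)}{\omega_n-m\sin(2\vartheta+\phi)}\,d\vartheta=\frac{\lambda+m^2/2}{\alpha_n}+O\Big(\frac{m^2}{n^2}\Big).\tag{24}$$

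Here we used $\int_0^{\alpha_n}\sin(2\vartheta+\phi)\,d\vartheta=\cos\phi$ and $\int_0^{\alpha_n}\sin^2(2\vartheta+\phi)\,d\vartheta=\alpha_n/2+O(1)$. For fixed $\phi$, (24) is uniform for bounded $m$.

**A reflection identity.** Fix $\omega=\omega_n$. Since $e^{2i\alpha_n}=-\bar\nu/\nu$, the function $e^{i\alpha_n}\overline{p(1-s)}$ solves the differential equation in (21). Its initial value is the real number $|p(1)|$, so it equals $|p(1)|p(s)$. Setting $s=1$ gives $|p(1)|=1$. Hence

$$p(1-s)=e^{i\alpha_n}\overline{p(s)}.\tag{25}$$

**The eigenvalue equation.** Define the continuous function

$$\psi(x,y)=e^{-i\omega(x+y)}\begin{cases}p(y-x),&y\ge x,\\ \overline{p(x-y)},&y\le x.\end{cases}$$

By (21), $\partial_y\psi(x,y)=-A_\nu(x,y)\psi(y,x)$ off the diagonal. Therefore

$$\psi(x,y)=\psi(x,1)+\int_y^1A_\nu(x,z)\psi(z,x)\,dz.$$

Iterate this identity, starting from $(x_0,0)$. The successive ranges of integration are $x_1>0$, $x_2>x_0$, $x_3>x_1$, and so on. These are exactly the conditions defining $Z_n$. The remainder after $n$ steps is at most $\|\psi\|_\infty|\nu|^n/\lfloor n/2\rfloor!$. By (2),

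$$\psi(\cdot,0)=W_\nu\,\psi(\cdot,1).$$

Now $\psi(\cdot,0)=f_n$, while (25) gives $\psi(\cdot,1)=e^{-i\theta_n}f_n$. Thus $W_\nu f_n=e^{i\theta_n}f_n$.

**Orthogonality.** Let $p,q$ solve (21) for $\omega_n,\omega_l$ respectively, with $\delta=\omega_n-\omega_l\ne0$. Direct differentiation gives

$$\frac d{ds}\Big[e^{i\delta s}(\bar pq-p\bar q)\Big]=-2i\delta e^{i\delta s}p\bar q=-2i\delta\,\overline{f_n}f_l.$$

The bracket vanishes at $0$. It vanishes at $1$ because $\alpha_l-\alpha_n\in\pi\mathbb Z$. Hence $\langle f_n,f_l\rangle=0$.

**Completeness.** The explicit formula gives $p(s)=e^{i\omega s}+O(1/|\omega|)$ uniformly on $[0,1]$. Together with (24), this yields

$$f_n(x)=e^{-2i\alpha_nx}+O(1/|n|).$$

The functions $e^{-2i\alpha_nx}$, $n\in\mathbb Z$, form an orthonormal basis. By (F4), so do the functions $f_n/\|f_n\|$.

Finally, (24) shows that $\sum|e^{i\theta_n}-1|<\infty$ exactly when $2\lambda+|\nu|^2=0$. ∎

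## 5. Proof of Theorem 4

The normalised increments of $P,Q$ are $N$ canonical pairs. By the Stone–von Neumann theorem, their representation is a multiple of the Fock representation over $\mathbb C^N$. In that representation $U_N$ is $\Gamma(W_N)$, where $W_N=W_N(A_\nu)$, by §3.4.

The joint characteristic function of these pairs in $\Omega$ is $\exp\big(-\frac12\sigma^2\sum(x_j^2+y_j^2)\big)$. This is the characteristic function of the Gibbs density $(1+\varrho)^{-N}\big(\varrho/(1+\varrho)\big)^{\mathsf N}$. Diagonalising $W_N$ and summing geometric series gives

$$\langle\Omega,U_N\Omega\rangle=\det\big(I-\varrho(W_N-I)\big)^{-1}.\tag{26}$$

Put $z_n=e^{i\theta_n}-1$ and $T=T(A_\nu)$. By Theorem 1, Theorem 3 and (F3), for every $\zeta\in\mathbb C$,

$$\det\big(I+\zeta(W_N-I)\big)\to e^{\zeta T}\prod_n(1+\zeta z_n)e^{-\zeta z_n}.\tag{27}$$

Each rotation has determinant $1$. Taking $\zeta=1$ therefore shows that $T-\sum_n(z_n-i\theta_n)\in2\pi i\mathbb Z$. Fix $\phi$. By (2), (23) and the uniformity in (24), this difference is continuous in $m$ and tends to $0$ as $m\to0$. Hence

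$$T=\sum_{n\in\mathbb Z}(e^{i\theta_n}-1-i\theta_n).\tag{28}$$

Insert (28) into (27) with $\zeta=-\varrho$. The limit is $\prod_n(1-\varrho z_n)e^{i\varrho\theta_n}$. This product converges absolutely, and each factor has modulus at least $1$. Now (26) and Theorem 2(a) give (10).

Next let $\nu=\lambda>0$ and $\phi=0$. Equation (22) is invariant under $(\omega,\vartheta)\mapsto(-\omega,-\vartheta)$. So $\theta_{-1-n}=-\theta_n$, and the positive roots are the $\omega_n$ with $n\ge0$.

Equation (9) becomes $\cos\kappa+\lambda\kappa^{-1}\sin\kappa=0$. It has no solution with $\kappa^2\le0$. Its positive solutions are one in each interval $((n+\frac12)\pi,(n+1)\pi)$, $n\geq0$. Pair the indices $n$ and $-1-n$ in (10), and use

$$|1+\varrho-\varrho e^{i\theta}|^2=1+(\sigma^4-1)\sin^2(\theta/2).$$

This proves (11).

As $\lambda\to0$, (22) and (23) give $\theta_n/\lambda\to\int_0^1\sin(2\alpha_ns)\,ds=1/\alpha_n$. By (23) and (24), $|\theta_n|\le C\lambda/(n+1)$ for $0<\lambda\le1$ and $n\ge0$. With $\lambda=t/\sigma^2$, dominated convergence in (11) gives

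$$\lim_{\sigma\to\infty}\langle\Omega,U^\sigma_{t/\sigma^2}\Omega\rangle=\prod_{n\ge0}\Big(1+\frac{t^2}{(2n+1)^2\pi^2}\Big)^{-1}=\operatorname{sech}\frac t2.\qquad∎$$

**Remark.** Integrating (14) along the diagonal evaluates $T$. Thus (28) gives the trace formula

$$\sum_{n\in\mathbb Z}(e^{i\theta_n}-1-i\theta_n)=\nu\Big(\frac{\sin|\nu|}{|\nu|}-1\Big)-\frac{|\nu|^2}2.$$
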